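# Perfect Floquet-engineered pair filters in the Fermi Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonically driven site in an attractive Fermi-Hubbard chain is known to stop single particles while transmitting about 80% of the bound pairs. We show that the remaining loss can be removed completely. In the limit of small hopping $J$, a suitably shaped potential on the same site reflects every single particle and transmits every pair, at all momenta. Off resonance, a bounded waveform with this property exists if and only if the interaction exceeds twice the driving frequency, $|U|>2\omega$. We give an example made of four rectangular pulses. We then treat the two-particle Floquet problem to all orders in $J$. For a harmonically modulated bond, combined with weak and exponentially localized static corrections, we prove that the filter is exactly perfect on a finite interval of $J/|U|$. Single particles have transmission zero, pairs have transmission one, and no pair is broken.

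---

Quantum devices that operate with a few particles need elements that sort them. Separating bound pairs from unpaired particles is a demanding example. A pair is much heavier than its constituents, so an ordinary barrier that stops single particles tends to stop pairs as well.

Periodic driving [1] helps because it acts differently on the two species. It can separate them in a uniformly driven lattice [2] and enhance pair tunneling in a double well [3]. A hopping amplitude with zero time average leaves only correlated processes [4], and drives with several harmonics can cancel selected absorption processes [5]. Locally driven sites [6] and point contacts [7] control the transmission of single particles.

Hübner, Dauer, Eggert, Kollath and Sheikhan [8] turned a harmonically driven site of a Hubbard chain into a pair filter. They measured its quality by $r=\bar T_{\rm p}(1-\bar T_{\rm s})$, where $\bar T_{\rm p}$ and $\bar T_{\rm s}$ are the momentum averaged transmissions of a pair and of a single particle. Their best tabulated value is $r=0.81$, in the limit of small hopping. Later work treated the momentum dependence [9], resonant driving [10] and bosonic wave packets [11].

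Static obstacles can also favor pairs [12,13]. Recently, Ma and Song [14] found that two pinned doublons reflect single fermions and transmit pairs perfectly in an extended Hubbard model. This requires equal on-site and nearest-neighbor interactions, and it is derived from effective Hamiltonians that hold in the strong coupling limit.

Here we first reach $r=1$ with the same chain, the same driven site and the same limit as Ref. [8], by changing the waveform. We then construct a filter with $r=1$ for the full time-dependent Hamiltonian at nonzero $J/|U|$. To our knowledge, no earlier pair filter has been shown to be perfect outside such a limit.

The chain is described by

$$
H(t)=-J\sum_{n,\sigma}\big(c^\dagger_{n+1\sigma}c_{n\sigma}+{\rm h.c.}\big)+U\sum_n n_{n\uparrow}n_{n\downarrow}+V(t)(n_{0\uparrow}+n_{0\downarrow}),
\tag{1}
$$

with $U<0$ and $\hbar=1$. The potential $V$ is bounded and has period $t_0=2\pi/\omega$ and zero mean. Reference [8] uses $V=\lambda\omega\cos\omega t$. We write

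$$u=|U|/\omega,\qquad \epsilon=J/|U|,$$

and assume throughout that $u$ is not an integer. One particle or one bound pair is incident with momentum $0<|k|<\pi$ on an otherwise empty chain. Its transmission probability is $T^{\rm s}_k$ or $T^{\rm p}_k$, and $\bar T=\int_{-\pi}^{\pi}T_k\,dk/2\pi$.

A gauge transformation (Appendix A) turns Eq. (1) into a special case of

$$
\begin{aligned}
H(t)={}&-J\sum_{n,\sigma}\big[(1+b_n)g_n(t)\,c^\dagger_{n+1\sigma}c_{n\sigma}+{\rm h.c.}\big]+U\sum_n n_{n\uparrow}n_{n\downarrow}\\
&+\frac{J^2}{|U|}\sum_n v_n(n_{n\uparrow}+n_{n\downarrow}).
\end{aligned}
\tag{2}
$$

The $g_n$ are bounded and periodic, and all but finitely many equal $1$. For the driven site, $g_{-1}=g$ and $g_0=\bar g$, where $g=e^{i\theta}$ and $\dot\theta=V$. The real static corrections $b_n,v_n$ are zero for now.

We begin with the limit $J\to0$ at fixed $U$ and $\omega$, which is described by effective static models [8,15]. Let $\langle\cdot\rangle$ denote the period average. A single particle sees the two impurity bonds rescaled by $|\langle g\rangle|$, which gives $\bar T_{\rm s}=|\langle g\rangle|^2$ [6,8].

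For the pair, we expand periodic functions as $a=\sum_l\hat a_le^{il\omega t}$ and define

$$
Q(a,a')=\sum_l\frac{u}{u+l}\,\overline{\hat a_l}\,\hat a'_l .
$$

Bond $n$ contributes $-(2J^2/|U|)M_n$ to the pair Hamiltonian on the sites $n,n+1$, where (Appendix A)

$$
M_n=\begin{pmatrix}Q(g_n,g_n)&Q(g_n,\bar g_n)\\ Q(\bar g_n,g_n)&Q(\bar g_n,\bar g_n)\end{pmatrix}.
\tag{3}
$$

For a cosine drive this reproduces the Bessel sums of Ref. [8]. On an undriven bond all four entries equal $1$. We call a drive *matched* if this is true on every bond.

In Appendix B we show that the driven site has $r=1$ exactly when $\langle g\rangle=0$ and the drive is matched, for a suitable choice of the additive constant in $\theta$. This leads to our first result.

**(i)** *In the limit $J\to0$, the site drive (1) can reach $r=1$ if and only if $|U|>2\omega$. In that case $V(t)$ can be chosen even in time and with finitely many harmonics.*

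In particular, no bounded waveform gives a perfect filter at the operating point $u=1.46$ of Ref. [8], whereas one does at $u=5.7$.

An explicit example is suggested by the fact that a step of $\pi$ in $\theta$ reverses the hopping of a single particle but not that of a pair. Take the period $4D$, and apply four rectangular pulses of heights

$$
+V_0,\ -V_0,\ -V_0,\ +V_0
$$

and duration $\tau=\pi/V_0$, centered at $t=D/2,\,3D/2,\,5D/2,\,7D/2$. Between the pulses $V=0$. Then $\langle g\rangle=0$ for all $V_0$ and $D\ge\tau$. To match the drive, set $x=|U|/V_0$ and

$$
c=\frac{\pi x(x^2-1)}{4\cos^2(\pi x/2)},\qquad y_1=\tan\frac{\pi x}{2}+c,\qquad y_2=\tan\frac{\pi x}{2}+(2-x^2)c .
\tag{4}
$$

Appendix C shows that the drive is matched if

$$
y_1(1-y_2^2)=2y_2,\qquad |U|D=4\pi+2\arctan y_2,
\tag{5}
$$

where $x$ is a root of the first equation in $(\sqrt2,3/2)$, and that such a root exists. The resulting values are approximately

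$$x\approx1.485,\qquad V_0\approx0.673\,|U|,\qquad |U|/\omega\approx6.69 .$$

The amplitude is smaller than the value $\lambda\omega\approx0.97|U|$ used for $r=0.81$ in Ref. [8].

At finite $J$ the pair extends over several sites. Every order in $\epsilon$ then adds new reflection processes, so infinitely many conditions must be met. Our second result is that static corrections can meet all of them at once.

**(ii)** *Let the drive in Eq. (2) be matched, with $g_n(-t)=\bar g_n(t)$. There are constants $\epsilon_0,C>0$ such that, for every $0<\epsilon<\epsilon_0$, there are static corrections with*

$$
|b_n|+|v_n|\le C\epsilon^2e^{-2|n|}
\tag{6}
$$

*for which no pair is broken and $T^{\rm p}_k=1$ for all $0<|k|<\pi$.*

*Moreover, for each $N\ge0$, corrections on a finite set of sites, independent of $\epsilon$, suffice to give*

$$
1-T^{\rm p}_k\le\frac{C_N\,\epsilon^{4N+4}}{\sin^2k},\qquad 1-\bar T_{\rm p}\le C_N\,\epsilon^{2N+2}
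\tag{7}
$$

*for small $\epsilon$. For $N=0$ no corrections are needed.*

The proof is in Appendix D. To first order, the reflection amplitude is a Fourier transform of the corrections. Since the Fourier transform is invertible, the implicit function theorem lets us cancel the reflection at all momenta simultaneously.

Result (ii) applies to the site drives constructed above. Without corrections they also satisfy $\bar T_{\rm s}=O(\epsilon^2)$ (Appendix E). Hence $r=1-O(\epsilon^2)$ holds for the full Hamiltonian (1).

To remove the single particle leakage as well, we drive one bond in place of one site:

$$
g_0(t)=\sqrt{2\big(1-\omega^2/U^2\big)}\,\cos\omega t,\qquad g_n=1\quad(n\neq0).
\tag{8}
$$

**(iii)** *For every non-integer $|U|/\omega>1$ there is an $\epsilon_0>0$ with the following property. For all $0<J/|U|<\epsilon_0$, the Hamiltonian (2) with the drive (8) and the corrections (6) satisfies*

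$$
T^{\rm s}_k=0,\qquad T^{\rm p}_k=1\qquad\text{for all }0<|k|<\pi .
\tag{9}
$$

*In particular, $r=1$ exactly.*

For the pair, note that $g_0$ is real and even. Every entry of $M_0$ equals

$$
\tfrac12\big(1-u^{-2}\big)\Big(\frac u{u+1}+\frac u{u-1}\Big)=1,
$$

so (ii) applies.

For the single particle we use the blocking of a driven point contact at frequencies above the bandwidth, an effect found by Gamayun *et al.* [7]. Choose $\epsilon_0$ small enough that $4J<\omega$. Crossing the driven bond changes the Floquet index $l$ by $\pm1$. All other terms, including the static corrections, conserve $l$. A particle incident with $l=0$ and energy $E=-2J\cos k$ therefore has only odd $l$ on the far side. For odd $l$ we have $|E-l\omega|>2J$. All these components are evanescent, so $T_k^{\rm s}=0$. This proves (iii). Table I compares the filters.

| Drive | Static corrections | Hopping | $\bar T_{\rm s}$ | $\bar T_{\rm p}$ |
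|---|---|---|---|---|
| Site, cosine [8] | none | $J\to0$ | $0$ | $0.81$ |
| Site, Eq. (5) | none | $J\to0$ | $0$ | $1$ |
| Site, Eq. (5) | none | finite | $O(\epsilon^2)$ | $1-O(\epsilon^2)$ |
| Bond, Eq. (8) | finitely many | finite | $0$ | $1-O(\epsilon^{2N+2})$ |
| Bond, Eq. (8) | Eq. (6) | finite | $0$ | $1$ |

*Table I. Pair filters and their averaged transmissions, with $\epsilon=J/|U|$.*

Some limitations remain. We have not estimated $\epsilon_0$, and our proof needs $J$ to be small compared with the distance of $|U|$ from the nearest multiple of $\omega$. The exact filter (iii) needs a hopping amplitude that changes sign, as well as an exponentially decaying tail of corrections. Equation (7) quantifies the cost of using only finitely many. Finally, all results concern one incident particle or pair, and we make no claim about finite densities.

In conclusion, the loss of pairs in the Floquet pair filter can be eliminated. Shaping the potential on one site makes the filter perfect in the limit of small hopping, precisely when $|U|>2\omega$. A harmonically driven bond with weak static corrections is perfect at finite hopping, across the whole band.

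## Appendix A: Gauge transformation and exact reduction to the pair sector

In all appendices we set $|U|=1$, so that $J=\epsilon$ and $\omega=1/u$.

As in Ref. [8], we split off the factor $e^{-i\theta(t)(n_{0\uparrow}+n_{0\downarrow})}$ from the state. This cancels the potential in Eq. (1) and replaces $c_{0\sigma}^\dagger$ by $e^{i\theta}c_{0\sigma}^\dagger$, which gives Eq. (2).

Next we apply the Feshbach projection in Floquet space [16]. Write a two-particle Floquet state as $e^{-iEt}\Psi(n,n';t)$, where $n,n'$ are the positions of the up and down fermions and $\Psi$ is periodic. We use the norm $\sup_{n,n'}\langle|\Psi(n,n')|^2\rangle^{1/2}$. It is finite for scattering states, including any in which the pair dissociates.

With $E=-1+\epsilon^2z$, the Schrödinger equation reads

$$
(K+Y)\Psi=0,\qquad K=-i\partial_t+1-\delta_{nn'},\qquad Y=\epsilon H_1+\epsilon^2(H_2-z).
$$

Here $\epsilon H_1$ is the hopping term of Eq. (2) and $H_2=v_n+v_{n'}$. Both $H_1$ and $H_2$ are bounded.

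Since $u$ is not an integer, the kernel of $K$ consists of the components with $n=n'$ and $l=0$. Let $P$ project onto them. Let $R$ equal $K^{-1}$ on the other components and zero on these. Its norm is at most $1/[\omega\,{\rm dist}(u,\mathbb Z)]$.

Put $\psi=P\Psi$. We have $PH_1P=0$, and $H_2$ commutes with $P$. For bounded $z$ and small $\epsilon$, the equation for $(1-P)\Psi$ has the unique solution

$$
\Psi=\psi-\epsilon\sum_{m\ge0}(-RY)^mRH_1\psi .
\tag{A1}
$$

The remaining equation is $h\psi=z\psi$, with

$$
h=PH_2P-\sum_{m\ge0}PH_1(-RY)^mRH_1P .
\tag{A2}
$$

Both series converge geometrically, so the reduction is exact. It has three consequences.

First, each factor $Y$ moves one particle by at most one site. By Eq. (A1), $\Psi$ therefore decays exponentially in $|n-n'|$, and the pair cannot dissociate.

Second, two doubly occupied configurations are connected only by an even number of hops. Thus $h$ depends on $\epsilon$ only through $\epsilon^2$.

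Third, only the term $m=0$ of the sum survives at $\epsilon=0$. The two states with one particle on each of the sites $n,n+1$ are reached from the pair on $n$ with the factor $(1+b_n)g_n$. From the pair on $n+1$ the factor is $(1+b_n)\bar g_n$. On these states $R$ multiplies harmonic $l$ by $u/(u+l)$. Hence

$$
h\big|_{\epsilon=0}=2\,{\rm diag}(v_n)-2\sum_n(1+b_n)^2M_n ,
\tag{A3}
$$

with $M_n$ given by Eq. (3).

## Appendix B: Conditions for a perfect filter in the effective model

*The matching condition.* For the driven site, set

$$\gamma=Q(\bar g,g),\qquad \mu_1=Q(g,g)-1,\qquad \mu_0=Q(\bar g,\bar g)-1 .$$

Adding a constant to $\theta$ rotates the phase of $\gamma$, so we may take $\gamma\ge0$. The pair equation is free except for

$$
\psi_{\pm2}+\gamma\psi_0+\mu_1\psi_{\pm1}=2\cos k\,\psi_{\pm1},\qquad
\gamma(\psi_1+\psi_{-1})+2\mu_0\psi_0=2\cos k\,\psi_0 .
$$

A reflectionless solution has $\psi_n=Ae^{ikn}$ for $n\le-1$ and $\psi_n=e^{ikn}$ for $n\ge1$. The equations at the sites $\pm1$ give

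$$\gamma\psi_0=1-\mu_1e^{ik}=A(1-\mu_1e^{-ik}).$$

The equation at site $0$ then becomes

$$
\gamma^2(\cos k-\mu_1)=(\cos k-\mu_0)(1-2\mu_1\cos k+\mu_1^2).
$$

If $\bar T_{\rm p}=1$, this is an identity in $\cos k$. Comparing coefficients gives $\mu_1=0$, $\gamma=1$ and $\mu_0=0$, so the drive is matched. Conversely, a matched drive leaves the pair equation free.

Write $g=f+is$ with $f=\cos\theta$ and $s=\sin\theta$. For real functions define the real symmetric form

$$
B(a,a')=\sum_l\frac{u^2}{u^2-l^2}\,\overline{\hat a_l}\,\hat a'_l .
$$

Comparing Fourier coefficients gives

$$
Q(a,a')=B(a,a')-iB(\dot a,a'),\qquad B(a,\dot a)=0,\qquad B(\dot a,\dot a)=B(a,a)-\langle a^2\rangle .
\tag{B1}
$$

Matching is equivalent to $Q(f,f)=1$ and $Q(s,s)=Q(f,s)=0$. Thus $r=1$ is equivalent to

$$
\langle f\rangle=0,\qquad B(f,f)=1,\qquad B(s,s)=0,
\tag{B2}
$$

$$
\langle s\rangle=0,\qquad B(f,s)=0,\qquad B(\dot f,s)=0 .
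\tag{B3}
$$

*No solution for $u<2$.* If $u<1$, the form $B$ is nonpositive on functions of zero mean, which contradicts Eq. (B2).

Now let $1<u<2$. Since $V$ is bounded, $g$ is continuous. It has unit modulus and zero mean, so it cannot be real everywhere, and $s\not\equiv0$. Equation (B1) gives $B(\dot f,\dot f)=\langle s^2\rangle>0$.

The functions $f,\dot f,s$ are therefore mutually $B$-orthogonal, with squares $1$, $\langle s^2\rangle$ and $0$. They span a three-dimensional space of zero-mean functions on which $B\ge0$. This space contains a nonzero function without $\cos\omega t$ and $\sin\omega t$ components. That function has only harmonics $|l|\ge2>u$, so $B$ is strictly negative on it. This is a contradiction.

*Existence for $u>2$.* It suffices to treat $2<u<4$. For $u>4$, choose an integer $m$ with $2<u/m<4$ and use a drive of frequency $m\omega$.

We impose

$$
\theta(-t)=-\theta(t),\qquad \theta(t_0/2-t)=\theta(t).
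\tag{B4}
$$

Then $\theta(t+t_0/2)=-\theta(t)$. Hence $f$ has only even harmonics and $s$ only odd ones, and Eq. (B3) holds. It remains to find a zero of

$$F=\big(\langle f\rangle,\ B(f,f)-1,\ B(s,s)\big).$$

We use the Poincaré–Miranda theorem [17]. It states that a continuous map $F:[-\eta,\eta]^3\to\mathbb R^3$ has a zero if each $F_j(p)$ has the sign of $p_j$ on the faces $p_j=\pm\eta$.

We first drop the constraint $f^2+s^2=1$. The square wave $\sigma={\rm sgn}\cos2\omega t$ satisfies

$$
B(\sigma,\sigma)=\sum_{m\ {\rm odd}}\frac{4}{\pi^2m^2}\,\frac{u^2}{u^2-4m^2}=1-\frac4{\pi u}\tan\frac{\pi u}4>1 ,
$$

where $m$ runs over both signs. Put $\alpha=B(\sigma,\sigma)^{-1/2}<1$ and

$$
f_p=p_1+(\alpha+p_2)\sigma,\qquad
s_p=|p_3|^{1/2}\times\begin{cases}\sin\omega t,&p_3\ge0,\\ \sin5\omega t,&p_3<0.\end{cases}
$$

Then $F_1=p_1$ and $F_2=p_1^2+(1+p_2/\alpha)^2-1$, while $F_3$ has the sign of $p_3$. For small $\eta$, the sign conditions hold strictly and $|f_p|+|s_p|\le1$.

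To restore the constraint, divide $[0,t_0/4]$ into $\nu$ equal cells. Let $\tilde f,\tilde s$ be the averages of $f_p,s_p$ over one cell, and let $\delta=(1-|\tilde f|-|\tilde s|)/4$. In that cell let $\theta$ take the values $0,\pi/2,\pi,-\pi/2$ in turn, for the fractions of time

$$
\delta+\max(\tilde f,0),\quad \delta+\max(\tilde s,0),\quad \delta+\max(-\tilde f,0),\quad \delta+\max(-\tilde s,0).
$$

Extend $\theta$ by Eq. (B4). It depends continuously on $p$ in $L^2$, and $e^{i\theta}$ has the same cell averages as $f_p+is_p$. Their $l$-th Fourier coefficients thus differ by $O(|l|/\nu)$, uniformly in $p$. The weights in $B$ vanish as $|l|\to\infty$, so Parseval's identity controls the tail of the sum. Hence $F$ converges uniformly as $\nu\to\infty$, and the strict sign conditions hold for some finite $\nu$.

Finally, replace $\theta$ by a Fejér mean of high order. This trigonometric polynomial obeys Eq. (B4) and depends continuously on $p$. It approximates $\theta$ in $L^2$, uniformly in $p$ by compactness. The sign conditions persist, so $F$ has a zero. The corresponding $V=\dot\theta$ is even and has finitely many harmonics, which proves (i).

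## Appendix C: Calculation for the four-pulse waveform

With $\theta(0)=0$, the phase runs through $0\to\pi\to0\to-\pi\to0$. It obeys Eq. (B4), so Eq. (B3) holds. Also $f(t+D)=-f(t)$, so $\langle f\rangle=0$.

Let $\beta(t)=\cos V_0t$ for $|t|<\tau/2$, and zero otherwise. The function $s$ is a train of these bumps with spacing $D$ and signs $+,+,-,-$. The function $\dot f/V_0$ is the same train with alternating signs. These patterns correspond to the Bloch phases $\kappa=\pm\pi/2$ and $\kappa=\pi$ per bump.

By definition, $B(a,a)=\langle a\xi\rangle$, where $\xi$ is the periodic solution of $\ddot\xi+\xi=a$. With $V_0=1/x$ and $\tau=\pi x$, put

$$I=\int\beta(t)\cos t\,dt=\frac{2x\cos(\pi x/2)}{1-x^2}.$$

For a train with Bloch phase $\kappa$, the solution on $|t|\le D/2$ is

$$
\xi=\xi_0+\frac I2\,\frac{\sin D\cos t+i\sin\kappa\sin t}{\cos\kappa-\cos D},\qquad
\xi_0=\begin{cases}\dfrac{\cos V_0t}{1-V_0^2}+\dfrac I2\tan\dfrac\tau2\,\cos t,&|t|\le\tau/2,\\[2mm] \dfrac I2\sin|t|,&|t|\ge\tau/2 .\end{cases}
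$$

Indeed, $\xi$ and $\dot\xi$ are continuous, and their values at $D/2$ are $e^{i\kappa}$ times those at $-D/2$. Using $\tau/(1-V_0^2)=cI^2$, we obtain

$$
B_\kappa\equiv\frac1D\int\beta\,\xi\,dt=\frac{I^2}{2D}\Big(y_1+\frac{\sin D}{\cos\kappa-\cos D}\Big).
$$

The components $\kappa=\pm\pi/2$ of $s$ each have weight $1/2$ and share no harmonics. With Eq. (B1) and $\langle s^2\rangle=\tau/2D$, it follows that

$$
\begin{aligned}
B(s,s)&=B_{\pi/2}=\frac{I^2}{2D}\,(y_1-\tan D),\\
B(f,f)-1&=V_0^2B_\pi-\frac{\tau}{2D}=\frac{I^2}{2Dx^2}\Big(y_2-\tan\frac D2\Big).
\end{aligned}
$$

By the double angle formula, both expressions vanish when Eq. (5) holds.

The function $y_1(1-y_2^2)-2y_2$ is continuous on $[\sqrt2,3/2]$. At $x=\sqrt2$ we have $y_1\approx1.714$ and $y_2\approx-1.314$, and its value is about $1.38$. At $x=3/2$ we have $y_1=15\pi/16-1$ and $y_2=-1-15\pi/64$, and its value is about $-0.45$. It therefore has a root in between.

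On the whole interval $y_2<-1$, so $3\pi<D<7\pi/2$. Thus $D>\tau$, and the pulses do not overlap. Moreover, $u=2D/\pi$ lies strictly between $6$ and $7$, so the drive is off resonance.

## Appendix D: Pair transmission at finite hopping

We now prove (ii). We adapt the construction of Jost solutions for tight-binding chains [19] to the energy dependent operator (A2). The use of the implicit function theorem is modeled on inverse spectral theory [20].

*The clean chain.* Let $h^0$ be the operator (A2) for $g_n=1$ and $b_n=v_n=0$. For $\psi_n=e^{iqn}$, the state (A1) is $e^{iq(n+n')/2}\alpha^{|n-n'|}$, where $|\alpha|<1$ and $E=-2\epsilon\cos(q/2)(\alpha+1/\alpha)$. Evaluating $(K+Y)\Psi$ at $n=n'$ shows that $\epsilon^2(h^0-z)$ multiplies $e^{iqn}$ by

$$
\sqrt{E^2-16\epsilon^2\cos^2(q/2)}-1 .
$$

The zero at $q=k$ gives the known pair dispersion [18]. Accordingly, we fix

$$z=z(k)=\frac{1-\sqrt{1+8\epsilon^2(1+\cos k)}}{\epsilon^2}.$$

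With $(L\psi)_n=\psi_{n+1}+\psi_{n-1}-2\cos k\,\psi_n$, we then have $h^0-z=-4L\big/\big(1+\sqrt{1-4\epsilon^2L}\big)$. The exact pair equation $h\psi=z\psi$ is therefore equivalent to

$$
L\psi=X\psi,\qquad X=\tfrac14\big(1+\sqrt{1-4\epsilon^2L}\big)(h-h^0).
\tag{D1}
$$

*Norms.* Let $\mathcal A$ be the Banach algebra of functions $a(k)=\sum_ja_je^{ijk}$ with real coefficients and finite norm $\|a\|=\sum_j|a_j|e^{|j|}$. For the corrections $w=(b_n,v_n)$ and for matrices with entries in $\mathcal A$, we use

$$
\|w\|=\sum_ne^{2|n|}(|b_n|+|v_n|),\qquad \|X\|=\sum_{j,j'}e^{|j|+|j'|}\|X_{jj'}\| .
$$

The condition $g_n(-t)=\bar g_n(t)$ makes all Fourier coefficients of $g_n$ real. The entries of $X$ are then real power series in $\cos k$. The function $z$ is analytic in $\epsilon^2$ near zero, with values in $\mathcal A$.

*Analyticity of $X$.* Let $\|w\|\le1$. The operator $H_2$ and the deviation of $H_1$ from the clean hopping are sums of terms $O_n$ that act only if a particle is on site $n$ or $n+1$. These terms satisfy $\sum_ne^{2|n|}\|O_n\|\le C$.

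The $m$-th term of Eq. (A2) contains $m+2$ factors $H_1$ or $Y$. Subtract its clean counterpart by replacing one factor at a time. This gives $m+2$ products, each containing one sum over the $O_n$.

Each factor moves a particle by at most one site. A given $O_n$ therefore contributes to the entry $(j,j')$ only if $|j-n|\le m+3$ and $|j'-n|\le m+3$. The $m$-th term of $h-h^0$ thus has norm at most

$$
(m+2)(2m+7)^2e^{2(m+3)}\,C^{m+1}|\epsilon|^m ,
$$

where $C$ depends only on the drive and on $u$.

The same bound holds for complex $\epsilon$ and $w$, and it is summable for small $|\epsilon|$. The term $PH_2P$ is linear and bounded in $w$. Left multiplication by $L$ is also bounded, so the square root in Eq. (D1) is a convergent series. Hence $X$ is real analytic in $(\epsilon^2,w)$ near $(0,0)$, in the above norm.

For a matched drive at $\epsilon=0$, Eq. (A3) shows that the only nonzero entries are

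$$
X_{nn}=v_n-\tilde b_n-\tilde b_{n-1},\qquad X_{n,n+1}=X_{n+1,n}=-\tilde b_n,\qquad \tilde b_n=2b_n+b_n^2 .
\tag{D2}
$$

In particular, $X(0,0)=0$.

*The scattering solution.* A bounded solution of Eq. (D1) that behaves as $e^{ikn}$ for $n\to+\infty$ satisfies

$$
\psi_n=e^{ikn}+\sum_{j>n}\frac{\sin k(j-n)}{\sin k}\,(X\psi)_j .
\tag{D3}
$$

For $d\ge1$, the function $\sin(kd)/\sin k=\sum_{m=0}^{d-1}e^{ik(d-1-2m)}$ has norm at most $e^d/\sinh1<e^d$. With respect to the norm $\sup_ne^{-|n|}\|\psi_n\|$, the linear operator in Eq. (D3) is therefore bounded by $\|X\|$. For $\|X\|<1$, iteration gives a unique solution, which is analytic in $X$. The same estimate gives uniqueness at each fixed $k$.

Define

$$
\rho(k)=\sum_je^{ikj}(X\psi)_j=\sum_{j,j'}e^{ik(j+j')}X_{jj'}+O(\|X\|^2).
\tag{D4}
$$

Then $\rho$ is a real analytic function of $(\epsilon^2,w)$ with values in $\mathcal A$.

For $0<k<\pi$ the sequence $X\psi$ is summable. By Eq. (D3), $\psi$ is bounded and

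$$
\psi_n=Ae^{ikn}+\frac{\rho(k)}{2i\sin k}\,e^{-ikn}+o(1),\qquad n\to-\infty .
$$

Through Eq. (A1), this is the exact Floquet scattering state. The bound pair is the only open channel, so current conservation gives $|A|^2=1+|\rho|^2/(4\sin^2k)$. Hence

$$
T_k^{\rm p}=\frac1{|A|^2}=\frac{4\sin^2k}{4\sin^2k+|\rho(k)|^2}.
\tag{D5}
$$

By unitarity, the transmission from the right is the same.

*Cancelling the reflection.* We have $\rho(0,0)=0$. By Eqs. (D2) and (D4), the derivative of $\rho$ with respect to $w$ at this point is

$$
\Lambda w=\sum_n(v_n-2b_n-2b_{n-1})\,e^{2ink}-4\sum_nb_n\,e^{i(2n+1)k}.
$$

This is a bounded bijection onto $\mathcal A$. Its bounded inverse maps $a=\sum_ja_je^{ijk}$ to

$$
b_n=-\tfrac14a_{2n+1},\qquad v_n=a_{2n}-\tfrac12(a_{2n+1}+a_{2n-1}).
\tag{D6}
$$

The analytic implicit function theorem in Banach spaces now yields a real analytic $w(\epsilon^2)$ with $w(0)=0$ and

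$$\rho\big(\epsilon^2,w(\epsilon^2)\big)=0\quad\text{in }\mathcal A$$

for $\epsilon<\epsilon_0$. Thus $\rho(k)$ vanishes for every $k$, and Eq. (D5) gives $T_k^{\rm p}=1$. The bound $\|w\|\le C\epsilon^2$ implies Eq. (6).

*Finitely many corrections.* Write $w=\sum_{m\ge1}\epsilon^{2m}w^{(m)}$. The coefficients follow recursively: $-\Lambda w^{(m)}$ is the coefficient of $\epsilon^{2m}$ in $\rho\big(\epsilon^2,\sum_{j<m}\epsilon^{2j}w^{(j)}\big)$.

Suppose that the $w^{(j)}$ with $j<m$ have finite support. Then each Taylor coefficient of $X$ has finitely many nonzero entries, and these are polynomials in $\cos k$. Since $X=O(\epsilon^2)$, only finitely many iterations of Eq. (D3) enter at each order. The required coefficient of $\rho$ is thus a trigonometric polynomial. By Eq. (D6), $w^{(m)}$ has finite support as well.

Truncating $w$ after $m=N$ leaves $\|\rho\|=O(\epsilon^{2N+2})$. Since $|\rho(k)|\le\|\rho\|$, Eq. (D5) gives

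$$
1-T^{\rm p}_k\le\frac{\|\rho\|^2}{4\sin^2k},\qquad
1-\bar T_{\rm p}\le\int_0^\pi\frac{dk}{\pi}\frac{\|\rho\|^2}{4\sin^2k+\|\rho\|^2}=\frac{\|\rho\|}{\sqrt{4+\|\rho\|^2}} .
$$

This proves Eq. (7) and completes the proof of (ii).

## Appendix E: Single particle transmission of the driven site at finite hopping

Consider the site drive with $\langle g\rangle=0$ and no static corrections, at $E=-2\epsilon\cos k$.

Let $\zeta$ be the operator that multiplies harmonic $l$ by $\zeta_l$, with $\zeta_0=e^{ik}$. For $l\ne0$, let $\zeta_l$ be the root of $\zeta_l+1/\zeta_l=(l\omega-E)/\epsilon$ with $|\zeta_l|<1$. These roots are real, and both $\zeta_l$ and $\partial_E\zeta_l$ are $O(\epsilon)$, uniformly in $l\neq0$.

For $n\neq0$ the scattering state is $\psi_n=\zeta^{|n|}\bar g\psi_0$, with $2i\sin kn$ added for $n<0$. Hence $T_k^{\rm s}=|\langle\bar g\psi_0\rangle|^2$. The equation at site $0$ is

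$$
(E+i\partial_t+2\epsilon Z)\psi_0=2i\epsilon\sin k\;g,\qquad Z=g\,\zeta\,\bar g .
$$

Write $\psi_0=a+\chi$, with $a$ constant and $\langle\chi\rangle=0$, and let $\|\chi\|^2=\langle|\chi|^2\rangle$. We have $\|Z\|\le1$. Because $\langle g\rangle=0$, we also have $T_k^{\rm s}\le\|\chi\|^2$, and both $Z$ and $Z^\dagger$ map the constant function $1$ to a function of norm $O(\epsilon)$.

Set $d(E)=E+2\epsilon\langle Z1\rangle$. The zeroth harmonic and the remaining harmonics of the equation give, respectively,

$$
|d(E)|\,|a|\le C\epsilon^2\|\chi\|,\qquad (\omega-4\epsilon)\|\chi\|\le2\epsilon+C\epsilon^2|a| .
$$

If $|d(E)|\ge\epsilon^3$, these inequalities imply $\|\chi\|=O(\epsilon)$, so $T_k^{\rm s}=O(\epsilon^2)$.

The function $d$ is real, with $d=E+O(\epsilon^2)$ and $d'=1+O(\epsilon^2)$. The momenta with $|d|<\epsilon^3$ therefore lie in an interval of length $O(\epsilon^2)$ near $\pi/2$. There we use $T^{\rm s}_k\le1$. Adding the two contributions gives $\bar T_{\rm s}=O(\epsilon^2)$.
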